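\documentclass[amsmath,amssymb,nofootinbib,prd]{revtex4-2}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\prt}{\partial}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}

\begin{document}

\title{Peeling along birefringent light tracks:\\ Exact null formalism in CPT-even electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Newman-Penrose formulation of Lorentz-violating electrodynamics to the full set of CPT-even dimension-four coefficients, and determine the falloff of radiation without expanding in them. Positivity of the energy singles out a metric in whose null tetrad the coefficients reduce to six complex scalars, so that each theory has an exact Petrov type. For constant coefficients in flat spacetime, we prove that a localized pulse peels as $r^{-1},r^{-2},r^{-3}$ along every regular ray, in a quasi-null tetrad attached to its wavefront. We also find two obstructions to peeling. In types I, II and III there are exactly four, two and one directions along which a generic pulse decays only as $r^{-1/2}$. In addition, a net static charge violates peeling in every birefringent theory. The sharp uniform decay rate of pulses is $t^{-1/2}$ in types I, II, III and $t^{-1}$ in types D, N, O.
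\end{abstract}
\maketitle

\section{Introduction}

In Maxwell theory a single light cone governs both polarizations of the photon. One consequence is the peeling theorem: along outgoing null rays the three Newman-Penrose (NP) scalars fall off as $\phi_a=\cO(r^{a-3})$, which separates the radiation mode from the Coulomb mode \cite{NP,Peel}. Lorentz-violating (LV) theories, as described by the Standard-Model Extension (SME) \cite{SME,KM02}, generally lack such a cone. The CPT-even coefficients $k_F$ replace it by a quartic surface with two sheets. The delay between the sheets grows with distance, so an expansion in $k_F$ cannot decide whether peeling survives.

The null formalism was brought to this problem by Xiao and Wang \cite{XW}. They concentrated on the CPT-odd term and found that the expansion in the Lorentz-invariant (LI) tetrad does not close. Xiao, Sun and Zhu \cite{XSZ} then developed a differential-form derivation of the NP equations. Their explicit CPT-even equations cover a Ricci-like subset of $k_F$ built from two vectors, whose angular projections and covariant derivatives are set to zero. They proposed a quasi-null tetrad adapted to the LV wavefront, but left its construction and the CPT-even asymptotics open.

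Several related results are known. Drummond \cite{Drummond} introduced a preferred metric in which $k_F$ becomes Weyl-like, assuming that it exists and is unique. Normal forms of constitutive tensors were obtained in Ref.~\cite{SWW}. Dispersion relations for each Petrov type were given in Refs.~\cite{Drummond,BZ}, and Balakin and Zayats \cite{BZ} studied their singular points. The quartic is a Kummer surface, possibly degenerate, whose line geometry and self-duality are classical \cite{Jessop,BFIH}. The far field of time-harmonic sources in bianisotropic media was treated in Ref.~\cite{JO}. The closest work on decay concerns biaxial crystals, which form a special family within type I. There Liess \cite{Liess} proved the $t^{-1/2}$ estimate, Moskvin, Romanov and Val'kov \cite{MRV} found the anomalous falloff associated with Hamilton's conical refraction, and Mandel and Schippa \cite{MS} analyzed the curvature of the Fresnel surface.

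Here we treat every $k_F$ with positive energy. We give the complete NP equations on any spacetime. For constant coefficients in flat spacetime we construct the quasi-null tetrad, prove peeling in it, and classify the sharp decay rates by Petrov type. We also show that birefringence always spoils the peeling of the Coulomb field. To our knowledge these three asymptotic results are new. The main tool is a formula for the curvature of the dispersion surface that is common to all types and gives uniform control up to its singular points.

Section \ref{null} contains the NP equations. Section \ref{geom} develops the geometry of the light tracks, and Sec.~\ref{asym} derives the asymptotic behavior. We summarize in Sec.~\ref{summ}. A factorization and some area estimates are placed in the appendices.

We use the signature $(-,+,+,+)$ and a null tetrad with $l\cdot n=-1$, $m\cdot\bar m=1$. As in Ref.~\cite{XSZ}, the scalars of a real 2-form $F$ are
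\beq\label{scalars}
\phi_0=F(m,l),\qquad \phi_1=\hf[F(n,l)+F(m,\bar m)],\qquad \phi_2=F(n,\bar m).
\eeq
The tetrad is oriented so that the Hodge dual multiplies them by $i$. The symbol $\lesssim$ denotes an inequality up to a constant factor.

\section{Null formalism and the LV Maxwell equations}\label{null}

\subsection{Preliminary of the constitutive map}

We start from the action
\beq
I=-\hf\int F\wedge H+\int\sqrt{-g}\,d^4x\,j^\mu A_\mu,\qquad
H=\cK F\equiv{*(F+k_FF)}+\vartheta F,
\eeq
where $F=dA$ and $(k_FF)_{\mu\nu}=(k_F)_{\mu\nu}{}^{\rho\sigma}F_{\rho\sigma}$. In this section $g$, $k_F$ and $\vartheta$ are arbitrary smooth fields. A varying $\vartheta$ represents the CPT-odd term, with $k_{AF}\propto d\vartheta$. The field equations are $dF=0$ and $dH=\mathcal J$, where $\mathcal J$ is the current 3-form.

Define two symmetric bilinear forms on 2-forms by
\beq
X\wedge Y=-\langle X,Y\rangle\,{*1},\qquad \chi(X,Y)=\langle X,\cK Y\rangle .
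\eeq
The first has signature $(3,3)$. In an orthonormal frame we write $F=(\vec E,\vec B)$ with $E_i=F_{i0}$, and $H=(-\vec H,\vec D)$. In the notation of Ref.~\cite{KM02}, with $\vartheta$ absorbed in $\kappa_{DB}$,
\beq
\vec D=(1+\kappa_{DE})\vec E+\kappa_{DB}\vec B,\qquad
\vec H=(1+\kappa_{HB})\vec B-\kappa_{DB}^T\vec E .
\eeq
Our only assumption on the coefficients is that some observer sees a positive energy density,
\beq\label{pos}
\vec E\cdot\vec D+\vec B\cdot\vec H
=\vec E\cdot(1+\kappa_{DE})\vec E+\vec B\cdot(1+\kappa_{HB})\vec B>0\qquad(F\neq0).
\eeq
This holds for every sufficiently small $k_F$. It implies that {\it $\cK$ has no real eigenvalue}. Indeed, $\cK F=\lambda F$ means $\vec H=-\lambda\vec E$ and $\vec D=\lambda\vec B$, for which the energy vanishes.

\subsection{The canonical metric}

\stmt{Result 1}{There is a unique Lorentzian metric $\hat g$, with $\det\hat g=\det g$, whose Hodge dual $J$ commutes with $\cK$ and for which all eigenvalues of $Q=-J\cK$ have positive real part. It depends smoothly on the coefficients.}

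These conditions force $J$ to equal $+i$ on the generalized eigenspaces of $\cK$ with $\mathrm{Im}\,\lambda>0$, and $-i$ on their conjugates. Since no eigenvalue is real, this prescription defines $J$. It is smooth in $\cK$, by the contour formula for spectral projectors. At each point it is a real polynomial in $\cK$, hence symmetric for $\langle\,,\rangle$, and $J^2=-1$.

We now use the closure theorem \cite{Closure}: a real map on 2-forms that is symmetric for the wedge product and squares to $-1$ is, up to sign, the Hodge dual of a Lorentzian metric. The conformal class of that metric is unique and depends smoothly on the map. For a fixed observer the maps obeying (\ref{pos}) form a convex set containing $*$, so the sign is positive by continuity. The determinant fixes the conformal factor. This proves Result 1, and supplies the metric assumed in Ref.~\cite{Drummond}.

Regard $J$ as multiplication by $i$. The real 2-forms then form a complex three-dimensional space, with the bilinear form
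\beq\label{cform}
(X,Y)=\langle X,JY\rangle+i\langle X,Y\rangle .
\eeq
In a null tetrad of $\hat g$ it is proportional to $\phi_0\phi_2'+\phi_2\phi_0'-2\phi_1\phi_1'$. The map $Q$ is complex linear and symmetric for this form. The scalars $\psi_a$ of $G=QF$ are therefore
\beq\label{psi}
\psi_a=\Xi\,\phi_a+\Psi_a\phi_2-2\Psi_{a+1}\phi_1+\Psi_{a+2}\phi_0,\qquad a=0,1,2,
\eeq
with six complex scalars $\Xi,\Psi_0,\dots,\Psi_4$. The nine Ricci-like coefficients have been absorbed exactly into the tetrad.

We define the {\it Petrov type of the theory} as that of the Weyl-like scalars $\Psi_0,\dots,\Psi_4$. In types I, II and III, $Q$ has three, two and one distinct eigenvalues, each with a single Jordan block. In types D and N it differs from a scalar by a map of rank one. In type O it is a scalar. For a small Weyl-like $k_F$ we have $\hat g=g$, so every type occurs arbitrarily close to Maxwell theory.

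\subsection{Null projection of the LV Maxwell equations}

With the directional derivatives and spin coefficients of $\hat g$, the standard NP operators \cite{NP,XSZ} are
\begin{align}
\cM_1[\phi]&=(D-2\rho)\phi_1-(\bar\delta-2\alpha+\pi)\phi_0+\kappa\phi_2,\nonumber\\
\cM_2[\phi]&=(\delta+2\beta-\tau)\phi_2-(\Delta+2\mu)\phi_1+\nu\phi_0,\nonumber\\
\cM_3[\phi]&=(\delta-2\tau)\phi_1-(\Delta-2\gamma+\mu)\phi_0+\sigma\phi_2,\nonumber\\
\cM_4[\phi]&=(D+2\epsilon-\rho)\phi_2-(\bar\delta+2\pi)\phi_1+\lambda\phi_0 .
\end{align}
For any real 2-form $X$, they are the components along $l,n,m,\bar m$ of $\cM_\nu=-\hf\hat\nabla^\mu(X-iJX)_{\mu\nu}$. Thus $dF=0$ reads $\mathrm{Im}\,\cM_\nu[\phi]=0$. Since $H=JG$, the other equation is $\hat\nabla_\mu G^{\mu\nu}=-j^\nu$, or $\mathrm{Re}\,\cM_\nu[\psi]=j_\nu/2$. Combining the two and projecting, we obtain
\begin{align}\label{NPfull}
\cM_1[\psi+\phi]+\overline{\cM_1[\psi-\phi]}&=j_1,&
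\cM_2[\psi+\phi]+\overline{\cM_2[\psi-\phi]}&=j_2,\nonumber\\
\cM_3[\psi+\phi]+\overline{\cM_4[\psi-\phi]}&=j_3,&
\cM_4[\psi+\phi]+\overline{\cM_3[\psi-\phi]}&=j_4,
\end{align}
where $j_1,\dots,j_4$ are the components of $\hat g_{\mu\nu}j^\nu$ along $l,n,m,\bar m$.

Equations (\ref{psi}) and (\ref{NPfull}) are the exact NP equations for all components of $k_F$, with all derivatives of the coefficients included. The projection used only the divergence form of the field equation. Hence Eq.~(\ref{NPfull}) also holds, in a tetrad of $g$, for operators of any mass dimension built from $F$ and its covariant derivatives. In that case $G^{\mu\nu}=-2(-g)^{-1/2}\delta I/\delta F_{\mu\nu}$.

\section{The geometry of the light tracks}\label{geom}

From now on spacetime is flat, $\cK$ is constant, and $(t,\vec x)$ is an inertial frame in which (\ref{pos}) holds. Type O is then Maxwell theory in the metric $\hat g$ and has the LI asymptotics. {\it We exclude type O in Secs.~\ref{geom} and \ref{asym}.}

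\subsection{Waves, rays and axes}

We use the classical language of line geometry \cite{Jessop,BFIH}. For a nonzero covector $p$ and a nonzero vector $l$, put
\beq
\Lambda_p=\{X:p\wedge X=0\},\qquad \Lambda^l=\{X:i_lX=0\}.
\eeq
These are precisely the three-dimensional spaces on which $\langle\,,\rangle$ vanishes, and each equals its own orthogonal complement.

A {\it wave} is a constant real 2-form $F\neq0$ such that, with $H=\cK F$,
\beq\label{wave}
\langle F,F\rangle=\langle F,H\rangle=\langle H,H\rangle=0 .
\eeq
As $F$ and $H$ are independent, this means $F=p\wedge e^1$ and $H=p\wedge e^2$ for independent covectors $p,e^1,e^2$. Then $f(p(x))F$ solves the field equations for any profile $f$. The {\it ray} $l$ of the wave is the common kernel of $p,e^1,e^2$.

If $p$ were purely spatial, then $\vec E,\vec H\parallel\vec p$ and $\vec D,\vec B\perp\vec p$, contradicting (\ref{pos}). A purely spatial $l$ is excluded in the same way, with the two pairs interchanged. We therefore normalize
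\beq
p=\vec p\cdot d\vec x-dt,\qquad l=\prt_t+\vec v\cdot\nabla,\qquad \vec p\cdot\vec v=1 .
\eeq
Both depend continuously on the wave. The points $\vec p$ form the {\it slowness surface} $\cS$, and the points $\vec v$ form the {\it ray surface} $\cR$.

The waves with covector $p$ are the nonzero elements of the kernel of $\chi$ restricted to $\Lambda_p$. The same holds for the ray $l$ and $\Lambda^l$. Neither restriction can vanish identically, for $\cK$ would then preserve a space of odd dimension and have a real eigenvalue. We call $p$ or $l$ {\it simple} if the kernel has dimension one. If it has dimension two, we call $p$ an {\it optic axis} and $l$ a {\it ray axis}. Opposite directions are counted separately. A ray is {\it regular} if it is simple and its wave has a simple covector.

To describe the surfaces globally, let $U=(\vec D,\vec B)$ and write $(\vec E,\vec H)=\mathsf SU$. The matrix $\mathsf S$ is symmetric and positive by (\ref{pos}). Let $\mathsf C(\vec k)(\vec a,\vec b)=(-\vec k\times\vec b,\vec k\times\vec a)$. It is symmetric, with double eigenvalues $0$ and $\pm|\vec k|$. The conditions $F,H\in\Lambda_p$ and $F,H\in\Lambda^l$ become
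\beq\label{eig}
U=\mathsf C(\vec p)\,\mathsf SU,\qquad U=\mathsf S^{-1}\mathsf C(\vec v)\,U,
\eeq
respectively. Each matrix is similar to a symmetric matrix congruent to $\mathsf C$, so it has exactly two positive eigenvalues. Hence $\cS$ and $\cR$ each consist of two Lipschitz radial graphs over the sphere. The sheets touch exactly at the axes and are analytic elsewhere.

Finally, $J$ preserves (\ref{wave}) and exchanges $\Lambda_p$ with $\Lambda^l$ for $l^\mu=\hat g^{\mu\nu}p_\nu$. Thus {\it the canonical metric maps the cone over $\cS$ onto the cone over $\cR$}. This duality transfers statements about axes, tangency and the rank of the second fundamental form from one surface to the other.

\subsection{Counting the axes}

Let $L$ be the plane of waves belonging to an axis. We call the axis {\it invariant} if $\cK L=L$, and {\it conical} otherwise.

\stmt{Property 1}{The numbers of axes are those in Table \ref{tab}. The covectors of the waves of a conical ray axis trace an ellipse in $\cS$. The rays of the waves of a conical optic axis trace an ellipse in $\cR$.}

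\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Petrov type & I & II & III & D & N\\
\hline
conical ray axes (or conical optic axes) & 4 & 2 & 1 & 0 & 0\\
invariant ray axes (or invariant optic axes) & 0 & 1 & 1 & 2 & 1\\
sharp decay of $\sup_{\vec x}|F|$ & $t^{-1/2}$ & $t^{-1/2}$ & $t^{-1/2}$ & $t^{-1}$ & $t^{-1}$\\
\hline
\end{tabular}
\caption{Axes and decay rates of the birefringent theories. The last row is derived in Sec.~\ref{asym}.}\label{tab}
\end{table}

An invariant $L$ is also preserved by $J$, so it is a complex eigenline of $Q$ that is null for (\ref{cform}). Conversely, every null eigenline is such an $L$. Choosing the tetrad so that $\phi_0=\phi_1=0$ on $L$, Eq.~(\ref{psi}) turns the eigenline condition into $\Psi_0=\Psi_1=0$. The invariant axes are thus the repeated principal null directions, in agreement with Ref.~\cite{BZ}.

For a conical axis, $L$ and $\cK L$ are distinct planes in $\Lambda_p$ or $\Lambda^l$. Their intersection is spanned by $\cK w$ for some $w\in L$, unique up to scale. Then $L=\spn(w,\cK w)$, and the three-dimensional space is $\spn(w,\cK w,\cK^2w)$. On it $\langle\,,\rangle$ vanishes but $\chi$ does not. After rescaling $w$,
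\beq\label{cyc}
\langle w,\cK^jw\rangle=\pm\delta_{j5},\qquad j=0,\dots,5 .
\eeq
Conversely, (\ref{cyc}) makes the Gram matrix of $w,\dots,\cK^5w$ antitriangular and nondegenerate. So $w$ is a cyclic vector of $\cK$, and $\spn(w,\cK w,\cK^2w)$ defines a conical optic or ray axis.

A cyclic vector $w_0$ exists exactly in types I, II and III. Let $Q$ have $k=3,2,1$ distinct eigenvalues. Every 2-form equals $fw_0$ for a unique $f$ in the algebra
\beq
\mathbb R[\cK]\cong\bigoplus_{i=1}^k\mathbb C[z]/(z-\lambda_i)^{n_i},\qquad \textstyle\sum_in_i=3 .
\eeq
Since $\langle\,,\rangle$ is nondegenerate, there is a unique $f_0$ with $\langle w_0,f_0\cK^jw_0\rangle=\delta_{j5}$ for $j\le5$. The matrix $\langle w_0,f_0\cK^{i+j}w_0\rangle$ is nondegenerate, so $f_0$ is invertible. Equation (\ref{cyc}) for $w=fw_0$ becomes $f^2=\pm f_0$. An invertible element has exactly two square roots in each summand. Counting both signs and identifying $w$ with $-w$ gives $2^k$ conical axes. By duality half are optic axes and half are ray axes, as claimed.

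For a conical ray axis, the wave $F=xw+y\cK w$ has $H=x\cK w+y\cK^2w$. The wedge product identifies the covectors annihilating $l$ with the dual space of $\Lambda^l$. In the basis dual to $(w,\cK w,\cK^2w)$ we find $p\propto(y^2,-xy,x^2)$. This is a nondegenerate conic, and it is an ellipse because $\cS$ is bounded. Duality gives the statement for optic axes.

\subsection{Curvature of the slowness surface}

Fix a wave of unit Euclidean norm. Choose the coframe
\beq\label{coframe}
e^0=p,\qquad e^1=\vec E\cdot d\vec x,\qquad e^2=-\vec H\cdot d\vec x,\qquad e^3=\vec p\cdot d\vec x,
\eeq
and write $e^{ab}=e^a\wedge e^b$. Then $F=e^{01}$ and $H=e^{02}$. In the dual frame $e_0=-\prt_t$ and $e_3=l$, while $e_1,e_2$ are spatial and orthogonal to $\vec p$. The unit waves form a compact set, so these frames are uniformly bounded and nondegenerate.

With $X=e^{03}$ and $Y=e^{12}$ we have $\Lambda_p=\spn(F,H,X)$ and $\Lambda^l=\spn(F,H,Y)$. Divide both bilinear forms by $\langle X,Y\rangle$, so that $\langle X,Y\rangle=\langle F,e^{23}\rangle=\langle H,e^{31}\rangle=1$. The form $\chi(F,\cdot)=\langle H,\cdot\rangle$ vanishes on $F,H,X,Y$. On the last three we write
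\beq
\chi\big|_{(H,X,Y)}=\begin{pmatrix}h&s&s'\\ s&a&c\\ s'&c&b\end{pmatrix},\qquad
\begin{aligned}
&\cA=ha-s^2,\quad \cB=hb-s'^2,\quad \cC=hc-ss',\\
&\cT=hab-hc^2-bs^2-as'^2+2css' .
\end{aligned}
\eeq
Direct expansion gives $h\cT=\cA\cB-\cC^2$. The covector is an axis exactly when $\cA=0$, and the ray is an axis exactly when $\cB=0$.

\stmt{Property 2}{At a simple covector, $\cS$ has normal $\vec v$, and its Gaussian curvature vanishes if and only if the ray is an axis. The norm of the second fundamental form has a positive lower bound on the set of all simple covectors.}

Nearby normalized covectors are $p'=e^0+\theta_1e^1+\theta_2e^2+\varphi e^3$, where $\varphi=p'(l)$. A basis of $\Lambda_{p'}$ is given by $Z_i=p'\wedge e^i$, namely
\beq\label{Z}
Z_1=F-\theta_2Y+\varphi e^{31},\qquad Z_2=H+\theta_1Y-\varphi e^{23},\qquad Z_3=X-\theta_1e^{31}+\theta_2e^{23}.
\eeq
The surface $\cS$ is the zero set of $\cG=\det\chi(Z_i,Z_j)$. Count $\varphi$ as second order in $\theta$. To leading order the first row of this matrix is $(2\varphi+b\theta_2^2,\,-s'\theta_2,\,-\theta_1-c\theta_2)$, and the lower block has entries $h,s,a$. Hence
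\beq
\cG=2\cA\varphi-h\theta_1^2-2\cC\theta_1\theta_2+\cT\theta_2^2+\cO(|\theta|^3+|\theta||\varphi|+\varphi^2).
\eeq
For $\cA\neq0$ the surface is therefore the graph
\beq\label{curv}
\varphi=\frac{h\theta_1^2+2\cC\theta_1\theta_2-\cT\theta_2^2}{2\cA}+\cO(|\theta|^3),\qquad
\det\varphi''(0)=-\frac{h\cT+\cC^2}{\cA^2}=-\frac{\cB}{\cA}.
\eeq
This proves the first assertion.

For the second we need $|\cA|\lesssim M\equiv|h|+|\cC|+|\cT|$. The six entries of $\chi$ are bounded. Since $\chi$ never vanishes on $\Lambda^l$, compactness gives $|h|+|s'|+|b|\gtrsim1$. The definitions of $\cC$ and $\cT$ give in turn
\beq
|ss'|\lesssim M,\qquad |bs^2+as'^2|\lesssim M .
\eeq
If $|s|\le|s'|$, then $s^2\lesssim M$. Otherwise $s'^2\lesssim M$, so $|b|s^2\lesssim M$ and $s^2\lesssim s^2(|h|+|s'|+|b|)\lesssim M$. In both cases $|\cA|\lesssim|h|+s^2\lesssim M$, as required.

\stmt{Property 3}{(a) If the covector and the ray of a wave are both axes, then both are invariant. (b) If $l$ is a regular ray or a conical ray axis, no optic axis $p_*$ satisfies $p_*(l)=0$.}

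For (a), suppose $\cA=\cB=0$. Let $N=\spn(F,H)$, so that $N^\perp=\spn(F,H,X,Y)$. If $h\neq0$, add multiples of $H$ to $X$ and $Y$ to make $s=s'=0$, and hence $a=b=0$. Then $(\cK-c)X$ and $(\cK-c)Y$ are orthogonal to $N^\perp$. So $\cK-c$ maps $\spn(F,X,Y)$ into the plane $N$, and $c$ is a real eigenvalue, which is impossible. Therefore $h=0$, and then $s=s'=0$. This says that $\cK H$ is orthogonal to $N^\perp$, so $N$ is invariant. It is the plane of waves of both axes.

For (b), suppose $p_*(l)=0$. Then $N'=\Lambda_{p_*}\cap\Lambda^l$ is a plane, and it contains a wave $F'$ with covector $p_*$. Let $F$ be a wave with ray $l$.
\begin{itemize}
\item If $F\in N'$, then $F$ is a null vector of the rank-one form $\chi|_{\Lambda_{p_*}}$. It lies in the kernel, so its covector is $p_*$.
\item If $F\notin N'$, then $\Lambda^l=N'\oplus\mathbb RF$. The form $\chi(F',\cdot)$ vanishes on both summands, so the ray of $F'$ is $l$.
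\end{itemize}
Either way one wave has covector $p_*$ and ray $l$. This contradicts regularity or part (a).

It follows that every ray is regular, except for the finitely many ray axes and the ellipses of the conical optic axes.

\section{The asymptotic behavior of photon fields}\label{asym}

\subsection{Plane-wave decomposition of a pulse}

A {\it pulse} is a source-free solution whose Cauchy data $U_0$ are smooth and compactly supported. The retarded field of a smooth conserved current with compact support in spacetime is a pulse once the current has stopped. We use the standard plane-wave method, which is described for crystals in Ref.~\cite{BQ}.

The evolution equation is $\prt_tU+\mathsf C(\nabla)\mathsf SU=0$. For a unit vector $\vec k$ define $W$ by
\beq
\prt_sW(\vec k,s)=-\frac1{4\pi^2}\int_{\vec k\cdot\vec x=s}U_0\,d^2x,\qquad W(\vec k,-\infty)=0 .
\eeq
The constraints $\nabla\cdot\vec D=\nabla\cdot\vec B=0$ have two consequences. First, $\int U_0\,d^3x=0$, so $W$ has compact support in $s$. Second, $W$ is transverse to $\vec k$, so it lies in the range of $\mathsf C(\vec k)\mathsf S$. Let $\omega_{1,2}$ be the positive eigenvalues of this matrix and $\Pi_{1,2}$ the corresponding projectors, which are uniformly bounded. The Radon inversion formula gives
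\beq
U(t,\vec x)=\sum_{i=1,2}\int d\Omega\;\Pi_i\,\prt_s^3W(\vec k,\vec k\cdot\vec x-\omega_it),
\eeq
where the negative eigenvalues have been included through $\vec k\to-\vec k$. With $\vec p=\vec k/\omega_i$ this takes the form
\beq\label{rep}
F(x)=\int_\cS dS\;\prt_s^3\cW\big(p,p(x)\big)
=\int\frac{d\omega}{2\pi}(i\omega)^3\int_\cS dS\;\widehat\cW(p,\omega)\,e^{i\omega p(x)} .
\eeq

The 2-form $\cW(p,s)$ is zero or a wave with covector $p$. It vanishes for $|s|>R$, with $R$ fixed by the pulse. It is bounded together with its $s$-derivatives, and smooth away from the optic axes. In particular,
\beq\label{area}
|F(x)|\lesssim\mathrm{Area}\{p\in\cS:|p(x)|\le R\}.
\eeq

Any given simple covector is excited by some pulse. If $(\vec D_1,\vec B_1)$ is its eigenvector and $\vec k$ its direction, take $U_0=\big(\nabla\times(f\vec D_1\times\vec k),\nabla\times(f\vec B_1\times\vec k)\big)$, with a bump function $f$. Then $W(\vec k,s)$ is a nonzero profile times $(\vec D_1,\vec B_1)$. The pulses that fail to excite this covector thus form a proper linear subspace. Below, ``generic'' means outside finitely many such subspaces.

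\subsection{Peeling along regular rays}

Let $y$ be coordinates on the regular part of $\cR$, and write $x=u\,\prt_t+r\,l(y)$. By Property 2 and duality, $du=-p(y)$, so the surfaces of constant $u$ are the true wavefronts. We take
\beq\label{tetrad}
l=\prt_r,\qquad n=\prt_u-\hf\prt_r,\qquad m=\frac1{\sqrt2}(\vec m_1+i\vec m_2),
\eeq
where $\vec m_1,\vec m_2$ are orthonormal spatial vectors orthogonal to $\vec p(y)$. This tetrad is null for the effective metric $\tilde g^{\mu\nu}=2[m^{(\mu}\bar m^{\nu)}-l^{(\mu}n^{\nu)}]$, and $\tilde g_{\mu\nu}l^\nu=-\prt_\mu u$. It realizes the quasi-null tetrad proposed in Ref.~\cite{XSZ}. There is one for each sheet, and for $k_F=0$ both reduce to the usual tetrad.

\stmt{Result 2}{Let $l$ be a regular ray. Along $x=x_0+rl$, the scalars (\ref{scalars}) of any pulse in the tetrad (\ref{tetrad}) of that ray obey
\beq\label{peel}
\phi_2=\cO(r^{-1}),\qquad\phi_1=\cO(r^{-2}),\qquad\phi_0=\cO(r^{-3}),
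\eeq
locally uniformly in $x_0$. The same holds for the scalars of $H$. For a generic pulse the $r^{-1}$ term does not vanish identically.}

The phase is $p(x)=p(x_0)+r\varphi$ with $\varphi=p(l)$. For large $r$ the first integral in (\ref{rep}) is supported near $\varphi=0$. By Property 3(b) we may insert a smooth cutoff that removes all optic axes. By Property 2, the only critical point on $\varphi=0$ is the covector $p_0$ of the ray, and it is nondegenerate. We use the coordinates $\theta_A$ of Eq.~(\ref{curv}) there, and write $\prt^A=\prt/\prt\theta_A$.

For a smooth amplitude $w$ supported near $\theta=0$, the stationary phase formula \cite{Hormander} reads
\beq\label{sp}
\int d^2\theta\,w\,e^{i\lambda\varphi}=\frac{2\pi e^{i\pi\varsigma\,\sgn(\lambda)/4}}{|\lambda|\sqrt{|\det\varphi''|}}\Big[w(0)+\frac{L_1w}{\lambda}\Big]+\cO(|\lambda|^{-3}).
\eeq
Here $\varsigma$ is the signature of $\varphi''(0)$, and $L_1w$ involves derivatives of $w$ at $0$ up to second order. If $w=\cO(|\theta|^2)$, then $L_1w=\frac i2(\varphi''^{-1})_{AB}\prt^A\prt^Bw(0)$. The remainder is controlled by finitely many derivatives of $w$, and the bound holds trivially for $|\lambda|\le1$. Regions without a critical point also contribute $\cO(|\lambda|^{-3})$.

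Set $\lambda=\omega r$. The factor $\omega^3$ in (\ref{rep}) makes the remainder integrable at $\omega=0$, and $\widehat\cW$ decays rapidly at large $\omega$. So $w(0)$, $L_1w$ and the remainder contribute at orders $r^{-1}$, $r^{-2}$ and $r^{-3}$, without logarithms. This applies also where $\cS$ is saddle shaped.

It remains to examine the amplitude. Including the area element and the factor $e^{i\omega p(x_0)}$, it has the form $w=p\wedge(\alpha_Ae^A+\alpha_3e^3)$ with smooth $\alpha$. The ray at $p$ is annihilated by $p$ and by $\prt^Ap$, so it is proportional to $e_3-(\prt^A\varphi)e_A$ modulo $e_0$. Its contraction with $w$ vanishes, which gives $\alpha_3=\alpha_A\prt^A\varphi$. Therefore
\beq
w(e_0,e_3)=\alpha_A\prt^A\varphi,\qquad w(e_1,e_2)=\theta_1\alpha_2-\theta_2\alpha_1,\qquad
w(e_3,e_C)=\varphi\,\alpha_C-\theta_C\,\alpha_A\prt^A\varphi .
\eeq
The first two vanish at $\theta=0$, so $\phi_1=\cO(r^{-2})$. The third is $\cO(|\theta|^2)$ and satisfies
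\beq
(\varphi''^{-1})_{AB}\,\prt^A\prt^Bw(e_3,e_C)\big|_{0}=2\alpha_C-\alpha_C-\alpha_C=0 .
\eeq
Both displayed terms in (\ref{sp}) vanish, so $\phi_0=\cO(r^{-3})$. The $r^{-1}$ term of $\phi_2$ comes from $w(e_0,e_C)=\alpha_C$, and it is nonzero for some $x_0$ whenever $p_0$ is excited. We used only that $w$ contains the factor $p$ and is annihilated by the ray. Since $\cK w$ shares these properties, $H$ peels as well.

\subsection{The conical ray axes}

\stmt{Result 3}{Let $l$ be a conical ray axis and $\Gamma\subset\cS$ its ellipse. Every pulse obeys
\beq
F(x_0+rl)=r^{-1/2}F_\infty(x_0)+\cO(r^{-3/2}),
\eeq
locally uniformly in $x_0$. The profile $F_\infty$ vanishes identically if and only if $\cW(p,\cdot)=0$ for all $p\in\Gamma$. It is therefore nonzero for a generic pulse.}

Property 3(b) again removes the optic axes. Now the critical set of $\varphi=p(l)$ on $\varphi=0$ is the whole of $\Gamma$. The Hessian vanishes along $\Gamma$ but is nonzero by Property 2, so it has rank one. Near $\Gamma$ we may therefore choose coordinates $(\ell,y)$ with $\varphi=\pm y^2/2$, and with $dS=d\ell\,dy$ at $y=0$. Stationary phase in $y$ has remainder $\cO(|\omega r|^{-3/2})$, which is integrable against $\omega^3$. It gives
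\beq\label{beam}
F_\infty(x_0)=\frac1{\sqrt{2\pi}}\oint_\Gamma d\ell\int d\omega\,\frac{(i\omega)^3}{|\omega|^{1/2}}\,
e^{\pm i\pi\,\sgn(\omega)/4}\,\widehat\cW(p,\omega)\,e^{i\omega p(x_0)} .
\eeq
This is the Fourier transform of a finite measure on the cone of covectors $\omega p$. The parametrization by $(\omega,p)$ is injective for $\omega\neq0$. Hence $F_\infty\equiv0$ exactly when $\widehat\cW$ vanishes on $\Gamma$.

The mechanism is that of external conical refraction in biaxial crystals \cite{Liess,MRV}: a whole ellipse of wave covectors shares one group velocity. Property 1 shows that it occurs in every theory of type I, II or III, however small the coefficients, and in no other.

\subsection{The remaining directions and the uniform rate}

\stmt{Result 4}{(a) If $l=\prt_t+\vec v\cdot\nabla$ is not a conical ray axis, every pulse obeys $F(x_0+rl)=\cO(r^{-1})$. (b) As $t\to\infty$, $\sup_{\vec x}|F(t,\vec x)|$ is $\cO(t^{-1/2})$ in types I, II, III, and $\cO(t^{-1})$ in types D, N. A generic pulse attains these rates.}

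For (b), the set in (\ref{area}) is the part of $\cS$ inside a slab of thickness $2R/|\vec x|$. At large $t$ it is empty unless $|\vec x|\gtrsim t$. By the curvature bound of Property 2, a slab of thickness $\delta$ cuts out an area $\cO(\delta^{1/2})$, uniformly in its position and orientation; see Appendix B.

In types D and N, $\cS$ is a union of two ellipsoids, as shown in Appendix A. The area is then $\cO(\delta)$, by Archimedes' formula for spherical zones and an affine map. Results 3 and 2 show that the two rates are attained.

For (a), regular rays are covered by Result 2. In all other cases Appendix B shows that
\beq\label{thin}
\mathrm{Area}\{p\in\cS:|p(l)|\le\delta\}\lesssim\delta ,
\eeq
and the claim follows from (\ref{area}).

Thus {\it the falloff is slower than $1/r$ along exactly four, two and one directions in types I, II and III}. These are also the numbers of unrepeated principal null directions. Type I is the generic case.

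As an example, consider the term $-\hf\xi^{(\rho}\zeta^{\sigma)}F_{\rho\mu}F_\sigma{}^\mu$ of Ref.~\cite{XSZ}, with small constant timelike vectors. In a suitable frame $\xi^{(\rho}\zeta^{\sigma)}=\mathrm{diag}(c_1,-c_2,0,0)$. Then $Q$ is diagonalizable, with the eigenvalue $\sqrt{1-c_1-c_2}$ and the double eigenvalue $\sqrt{(1-c_1)(1-c_2)}$. This model is of type D or O, so it cannot display the slow falloff.

\subsection{The Coulomb mode}

A pulse carries no net charge. Now add the field $F_C$ of a point charge $q$ at rest at the origin. In Maxwell theory it contributes only to $\phi_1$.

\stmt{Result 5}{In every type other than O, and for $q\neq0$, there is a nonempty open set of regular rays on which $r^2\phi_0$ tends to a nonzero limit.}

Write $\vec E=-\nabla\Phi$ and $\vec H=-\nabla\Phi'$. In Fourier space the constraints become $\mathsf M(\vec k)(\widehat\Phi,\widehat\Phi')^T=(q,0)^T$. Here $\mathsf M$ is the positive $2\times2$ matrix obtained by contracting each block of $\mathsf S^{-1}$ twice with $\vec k$. The potentials are therefore homogeneous of degree $-1$ and smooth for $\vec x\neq0$. Moreover $\widehat\Phi=q(\mathsf M^{-1})_{11}\neq0$. By Result 2, $r^2\phi_0$ tends to $F_C(m,l)$ evaluated at $\vec x=\vec v$. We suppose that this vanishes on all regular rays and derive a contradiction.

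Let $S=x^\mu\prt_\mu$. Since $dF_C=0$ and $\mathcal L_SF_C=0$, Cartan's formula shows that $i_SF_C$ is closed. On the simply connected region $\vec x\neq0$ we have $i_SF_C=d\Theta$, with
\beq\label{Theta}
S\Theta=0,\qquad \prt_t\Theta=\vec E\cdot\vec x=\Phi .
\eeq
The supposition says that $\Theta(1,\vec v)$ is locally constant on the regular part of $\cR$. That part is dense, and it has finitely many components because it is semialgebraic. Also $\cR$ is connected, since by Table \ref{tab} its sheets always touch. So $\Theta$ is constant on the whole cone over $\cR$.

Unless $\vec x$ points along a ray axis, the world line at fixed $\vec x$ crosses this cone at two different times $t_1,t_2$. Equation (\ref{Theta}) then gives $(t_2-t_1)\Phi(\vec x)=0$. Hence $\Phi\equiv0$, a contradiction. The limit is thus nonzero on some regular ray, and by continuity on an open set.

\section{Summary}\label{summ}

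We have extended the NP equations of Ref.~\cite{XSZ} to all CPT-even dimension-four coefficients with positive energy, on any spacetime; see Eqs.~(\ref{psi}) and (\ref{NPfull}). For constant coefficients in flat spacetime we have settled the question of peeling without expanding in $k_F$. Pulses peel on every regular ray, provided each sheet is described in its own tetrad. They decay more slowly than $1/r$ only along the conical ray axes, whose number is fixed by the Petrov type. The field of a static charge peels on all regular rays only when there is no birefringence.

The asymptotic results do not cover the CPT-odd term, higher-dimensional operators or curved backgrounds. On the invariant axes and on the exceptional ellipses of $\cR$ we have proved only the bound $\cO(1/r)$. The constants depend on $\cK$, and the distance at which the asymptotic regime begins grows as the birefringence is turned off. We therefore claim no new experimental bound. The results apply equally to lossless, nondispersive magnetoelectric media, where the anisotropy need not be small.

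\section*{Appendix A: The slowness surface in types D and N}

The factorization in these types is known \cite{Drummond,BZ}. We give a derivation that covers both. Since $Q$ is symmetric and differs from a scalar by a map of rank one, $QX=q_0X+(\Omega,X)\Omega$, with $z=\mathrm{Re}\,q_0>0$. Also $\chi(X,X)=\mathrm{Re}\,(X,QX)$. All scalar products below refer to $\hat g$.

Define $V$, linear in $p$, by $(\Omega,p\wedge\alpha)=V\cdot\alpha$. It is the contraction of $p$ with a self-dual 2-form. Hence $V\cdot p=0$ and $V\cdot V=c_0p^2$ for a complex constant $c_0$. For $p^2\neq0$ and $\alpha\cdot p=0$,
\beq
\chi(p\wedge\alpha,p\wedge\alpha)=-zp^2\alpha^2+\hf\big[(V\cdot\alpha)^2+(\bar V\cdot\alpha)^2\big].
\eeq
In the basis $p\wedge dx^i$, the first term has determinant equal to a nonzero constant times $(p^2)^2$. The correction has rank at most two, and multiplies this determinant by $[\,|2z-c_0|^2(p^2)^2-(V\cdot\bar V)^2]/(2zp^2)^2$. By continuity, $\cS$ is the union of the two real quadrics
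\beq
V\cdot\bar V=\pm|2z-c_0|\,p^2 .
\eeq
A generic line through the origin meets $\cS$ in four points, so it meets each quadric twice. Both quadrics are bounded, and hence both are ellipsoids.

\section*{Appendix B: Some area estimates}

{\it 1. General slabs.} We use two standard facts about semialgebraic sets \cite{BCR}. First, up to a set of zero area, $\cS$ splits into finitely many smooth semialgebraic graphs $z=f(y_1,y_2)$, with $z$ the Cartesian direction in which the normal is largest. Second, a semialgebraic subset of the plane meets every line in a uniformly bounded number of intervals and points.

Consider a function on an interval. The set where its modulus is at most $\delta$ has length $\cO(\delta)$ if its first derivative is bounded away from zero. The length is $\cO(\delta^{1/2})$ if its second derivative is bounded away from zero.

Let the slab be $|\eta|\le\delta$, where $\eta$ is affine with unit gradient. Fix a small $c_1>0$. Where the gradient of $\eta$ tangent to $\cS$ exceeds $c_1$, one of the two partial derivatives of $\eta(y,f(y))$ is bounded away from zero. Splitting accordingly and integrating along lines, we find that {\it this transversal part has area $\cO(\delta)$}.

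On the remaining part $\nabla\eta$ is close to the normal, so $|\prt_z\eta|\ge1/2$. By Property 2, the second derivative of $\eta(y,f(y))$ is bounded away from zero along one of the directions $(1,0)$, $(0,1)$, $(1,1)$. Splitting again gives the area $\cO(\delta^{1/2})$. All the sets involved are described by a fixed number of polynomials of bounded degree, so the constants do not depend on the slab.

{\it 2. Reduction of Eq.~(\ref{thin}).} Put $\varphi=p(l)$. On the compact set of unit waves, $\varphi$ and the component of $\vec v$ orthogonal to the ray velocity are continuous. They vanish together only for waves with ray $l$. The transversal estimate therefore covers all waves whose rays lie outside any fixed neighborhood of $l$. This proves (\ref{thin}) if $l$ is not a ray. Two cases remain.

{\it 3. Invariant axes.} Use the coframe (\ref{coframe}) of a wave on the axis. Then $h=s=s'=0$ and $b\neq0$. Moreover $\cK H=d_1F+d_2H$, with $d_2^2+4d_1<0$ because there is no real eigenvalue. At $\varphi=0$, the upper $2\times2$ block of $\chi(Z_i,Z_j)$ is $b\,\tilde\theta\tilde\theta^T$ with $\tilde\theta=(-\theta_2,\theta_1)$. Hence
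\beq
\cG(\theta,0)=-b\,\chi(\theta_1F+\theta_2H,Z_3)^2=-b\,(\theta_1^2+d_2\theta_1\theta_2-d_1\theta_2^2)^2,
\eeq
and $|\cG(\theta,0)|\gtrsim|\theta|^4$.

For general $\varphi$ the upper block is $\cO(|\theta|^2+|\varphi|)$, and the entries $(1,3)$ and $(2,3)$ are $\cO(|\theta|+|\varphi|)$. All $2\times2$ minors, and so also $\prt_\varphi\cG$, are therefore $\cO(|\theta|^2+|\varphi|)$. On $\cS$ near the axis this yields $|\theta|^4\lesssim|\varphi|(|\theta|^2+|\varphi|)$, that is, $|\theta|^2\lesssim|\varphi|$. The set $|\varphi|\le\delta$ thus lies in a ball of radius $\cO(\delta^{1/2})$. Its area is $\cO(\delta)$ because the sheets are Lipschitz.

{\it 4. Rays on the ellipse of a conical optic axis $p_*$.} By Property 3(a) such a ray is simple. Take affine coordinates $(y_1,y_2,z)$ on velocity space, centered at $l$, with $z$ the value of $p_*$. By the dual of Property 2, $\cR$ is locally a graph $z=f(y)$ with nonzero Hessian. It is tangent to $z=0$ along the ellipse. So $f=\pm\varrho^2$, and after a linear change of $y$,
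\beq
\varrho=y_1+\varrho_2(y)+\cO(|y|^3).
\eeq
Here $\varrho_2$ is quadratic, and $\varrho_2(0,1)\neq0$ because an ellipse has nonzero curvature.

The covector $p(y)$ belonging to the ray $y$ is the tangent plane of $\cR$ there. It is smooth in $y$ and equals $p_*$ on $\varrho=0$, so $dS\lesssim|\varrho|\,d\varrho\,dy_2$. Up to a nonvanishing smooth factor,
\beq
\varphi=y\cdot\nabla f-f=\pm\varrho\,\big[\varrho+2\varrho_2(y)+\cO(|y|^3)\big].
\eeq
By the Morse lemma with the parameter $\varrho$, we can replace $y_2$ by a coordinate $\tilde y$ in which the bracket is $\beta(\varrho)\pm\tilde y^2$, with $\beta(0)=0$ and $\beta'(0)=1$. For every $\varepsilon>0$, the set $|\beta\pm\tilde y^2|\le\varepsilon$ has length $\lesssim\varepsilon|\beta|^{-1/2}$. Taking $\varepsilon$ of order $\delta/|\varrho|$, we obtain
\beq
\mathrm{Area}\lesssim\int_{|\varrho|\le1}d\varrho\,|\varrho|\,\frac{\delta}{|\varrho|^{3/2}}\lesssim\delta .
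\eeq
This completes the proof of Eq.~(\ref{thin}).

\end{document}
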